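# On the Cohomology of Quantum Contextuality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carù showed that the Čech cohomological obstruction can miss strong contextuality, using a model that has no quantum realisation. We show that this failure occurs within quantum mechanics, in the least possible dimension, and that it survives two later refinements of the obstruction. We first exhibit an explicit strongly contextual model on two qutrits whose obstructions all vanish. We then construct, in every dimension $d\ge3$, Kochen–Specker sets with $m$ bases and girth $\Omega(\log m)$. No local section of their Bell models is detected by cohomological $k$-consistency up to level $\Omega(m)$, which is the optimal order, or by any iterated joint model. The latter fact disproves a conjecture of Carù. Finally, unless $\mathrm P=\mathrm{NP}$, no efficiently computable invariant is complete for the strong contextuality of two-qutrit models.

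## 1 Introduction

An experiment is strongly contextual when no assignment of outcomes to all its measurements is consistent with what can be observed. In the framework of Abramsky and Brandenburger [1], this means that a presheaf has no global section. Abramsky, Mansfield and Barbosa [2] attached to each local section a **cohomological obstruction** to extending it. The obstruction detects every All-vs-Nothing argument [3], and has recently been shown to detect the contextuality behind adaptive measurement-based computation [4].

Carù [10] disproved the conjecture of [2] that the obstruction is complete for strong contextuality on sufficiently symmetric and connected covers. His counterexample is a $(2,2,4)$ Bell-type model in which every obstruction vanishes. It is not quantum, since a bipartite quantum model with two settings per party is never strongly contextual [17].

Two refinements followed. Carù [11] applied the obstruction to iterated **joint models**. He proved that this is complete on cyclic scenarios, which covers his counterexample, and conjectured that finitely many iterations suffice in general. Ó Conghaile [23] applied the obstruction repeatedly to all sets of at most $k$ variables, obtaining **cohomological $k$-consistency**. Lichter and Pago [22] showed that no fixed $k$ suffices for all constraint satisfaction problems. Chan and Ng [13] and Conneryd, Ghannane and Pang [15] proved lower bounds linear in the number of variables. These bounds concern abstract instances and do not provide quantum realisations.

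One could therefore still hope that cohomology, suitably refined, is complete for quantum models, at least in small dimension. We show that it is not:

- The two-qutrit Bell model of Peres's 33 rays is strongly contextual, and all its obstructions vanish (Theorem 4.2).
- In every dimension $d\ge3$ there are Kochen–Specker sets with $m$ bases and girth $\Omega(\log m)$. Their Bell models and their single-system models pass cohomological $k$-consistency at every local section for $k=\Omega(m)$. The same Bell models escape every iterated joint model (Theorem 5.1). This is our main result.
- Deciding whether a two-qutrit model has a global section is NP-hard (Theorem 7.1).

For $d=3$, the local dimension, the number of outcomes and the order of the level are all optimal.

Sections 2 and 3 recall the framework and the cohomological tests. Section 4 gives the explicit example. Section 5 states the main theorem and constructs the sets, and Section 6 shows that the tests fail on them. Section 7 treats arbitrary invariants. Three longer proofs are in the appendices.

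## 2 The sheaf-theoretic framework

A **measurement scenario** $\langle X,\mathcal M,O\rangle$ consists of a finite set of measurements, a cover of $X$ by contexts, and a finite set of outcomes. All our covers are connected. An **empirical model** $\mathcal S$ gives, for each context $C$, the support $\mathcal S(C)\subseteq O^C$ of a probability distribution, where these distributions have equal marginals on overlaps. For $U\subseteq C$, the set $\mathcal S(U)$ is obtained by restriction.

Elements of $\mathcal S(C)$ are **local sections**. A **global section** is an element of $O^X$ whose restriction to each $C$ lies in $\mathcal S(C)$. The model is **strongly contextual** if it has no global section.

### 2.1 Models from sets of rays

A **diagram** is a finite set of points together with a family of subsets, called blocks, that covers it. Its incidence graph joins each block to its points. Its **girth** is the least number of blocks on a cycle of this graph, and it is a **forest** if there is no cycle. A **colouring** makes each point true or false, with exactly one true point in each block.

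We represent rays of $\mathbb R^d$ by unit vectors, and "basis" means orthogonal basis. A finite set $K$ of rays is **closed** if every pairwise orthogonal subset lies in a basis contained in $K$. These bases are the blocks of a diagram on $K$. A closed set is a **Kochen–Specker set** if this diagram has no colouring. We use two kinds of quantum model.

- The **single-system model** of a closed set $K$ has the rays as measurements and the bases as contexts. Its local sections make exactly one ray of the basis true. It is the support of the maximally mixed state, and its global sections are the colourings.
- In the **Bell model** of a family of $m$ bases, Alice and Bob each measure one of the bases on the state $d^{-1/2}\sum_i|ii\rangle$ (cf. [19]). This is a $(2,m,d)$ scenario. Labelling outcomes by rays, the pair $(y,y')$ has probability $(y\cdot y')^2/d$, so
$$\mathcal S(B,B')=\{(y,y')\in B\times B' : y\cdot y'\neq0\}.$$

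In a global section of a Bell model, the contexts $(B,B)$ force the two parties to agree. A global section is thus a choice of one ray from each basis with no two chosen rays orthogonal. The Bell model of a closed set $K$ is that of all its bases, and its global sections are again the colourings of $K$.

## 3 Sheaf cohomology

Let $F_{\mathbb Z}\mathcal S(U)$ be the free abelian group on $\mathcal S(U)$, with restriction extended linearly. Each $s\in\mathcal S(C_0)$ has an obstruction $\gamma(s)$ in a relative first Čech cohomology group. We need only the following characterisation.

**Proposition 3.1** ([2]). *We have $\gamma(s)=0$ if and only if there are elements $z_C\in F_{\mathbb Z}\mathcal S(C)$, for $C\in\mathcal M$, that agree on overlaps and satisfy $z_{C_0}=s$.*

Such a family can be mapped into any coefficient ring, so vanishing over $\mathbb Z$ implies vanishing over every ring. It also excludes All-vs-Nothing arguments over every ring, since these force all obstructions to be non-zero [3]. The higher obstructions of [10] vanish on all no-signalling models, as shown there.

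### 3.1 Two refinements

Let $k$ be at least the size of every context.

**Definition 3.2.** A model $\mathcal S$ **passes the level-$k$ test** if there are sets $\mathcal P(U)\subseteq O^U$, for $|U|\le k$, closed under restriction and such that:

1. $\mathcal P(C)=\mathcal S(C)$ for every context $C$;
2. for every $U_0$ and $s\in\mathcal P(U_0)$ there are elements $z_U\in F_{\mathbb Z}\mathcal P(U)$, for $|U|\le k$, that commute with restriction and satisfy $z_{U_0}=s$.

Condition 2 makes the restriction maps of $\mathcal P$ surjective, because $z_U$ restricts to $s$ whenever $U\supseteq U_0$.

The algorithm of [23] starts from all assignments to at most $k$ measurements that violate no context. It repeatedly deletes those that fail to restrict or extend to surviving assignments, or that have no integer family as in condition 2. By induction it never deletes an element of $\mathcal P$. Passing the test therefore means that *no local section* of $\mathcal S$ is deleted. In particular, every $\gamma(s)$ vanishes.

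The **joint model** $\mathcal S^{(1)}$ of [11] has the contexts of $\mathcal S$ as its measurements. Its contexts are the pairs $\{C,C'\}$ of distinct intersecting contexts. Its sections over such a pair are the $(s,s')\in\mathcal S(C)\times\mathcal S(C')$ that agree on $C\cap C'$. Put $\mathcal S^{(0)}=\mathcal S$ and $\mathcal S^{(j+1)}=(\mathcal S^{(j)})^{(1)}$.

A local section $t$ of $\mathcal S^{(j)}$ is a nested pair of local sections of $\mathcal S$, and $\mathrm{flatten}(t)$ is the set of those sections. The $j$-th joint model **detects** $s$ if $\gamma(t)\ne0$ for every $t$ with $s\in\mathrm{flatten}(t)$. The conjecture of [11] is that a section with no global extension is always detected for some $j$.

We obtain integer families by a device of Berkholz and Grohe [7].

**Lemma 3.3.** *Consider a finite system of finite sets and restriction maps. Suppose that for $p=2$ and $p=3$ it carries a compatible family $\nu^p$ of probability distributions with values in $\mathbb Z[1/p]$. If both families are the point mass at $s$ on one of the sets, then some compatible integer family equals $s$ on that set.*

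*Proof.* Choose $n$ such that $2^n\nu^2$ and $3^n\nu^3$ are integral, and integers $a,a'$ with $a2^n+a'3^n=1$. Take $a2^n\nu^2+a'3^n\nu^3$. ∎

## 4 A quantum false positive for strong contextuality

**Lemma 4.1.** *Suppose a diagram is a forest whose blocks have at least three points. If two points $y,y'$ are equal or lie in no common block, then some colouring makes both true.*

*Proof.* Suppose first that $y\ne y'$ are joined by a path. It passes through at least two blocks. Make $y$ and $y'$ true, and in each intermediate block make true a point not on the path. Make the other points of these blocks false. If $y=y'$ or there is no path, just make $y$ and $y'$ true.

Since the diagram is a forest, the remaining blocks can be ordered so that each contains at most one previously coloured point. Each can then be coloured in turn. ∎

Let $e_1,e_2,e_3$ be the standard basis and let $(i,j,l)$ range over the cyclic permutations of $(1,2,3)$. Peres's 33 rays form the following 16 bases, written without normalisation.

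| Bases | Number |
|---|---|
| $\{e_1,e_2,e_3\}$ | 1 |
| $\{e_i,\ e_j+e_l,\ e_j-e_l\}$ | 3 |
| $\{e_i,\ e_j\pm\sqrt2e_l,\ \sqrt2e_j\mp e_l\}$ | 6 |
| $\{e_j\pm e_l,\ e_j\mp e_l+\sqrt2e_i,\ e_j\mp e_l-\sqrt2e_i\}$ | 6 |

Peres [25] proved that one cannot choose a ray from each of these bases without choosing two orthogonal rays. His argument also uses orthogonal pairs that lie in none of the 16 bases. The obstruction cannot see those pairs.

**Theorem 4.2.** *The $(2,16,3)$ Bell model of these bases is strongly contextual, and $\gamma(s)=0$ for every local section $s$.*

*Proof.* Strong contextuality is Peres's theorem. The incidence graph of the 16 bases is connected, with $33+16=49$ vertices and 48 edges, so it is a tree. Let $s=(y,y')$ be a local section. Since $y\cdot y'\ne0$, Lemma 4.1 gives a colouring of this tree with $y$ and $y'$ true. Write $\chi(B)$ for the true ray of $B$.

For a context $(B,B')$, view $\mathcal S(B,B')$ as a bipartite graph. If a component has sides $I\subseteq B$ and $J\subseteq B'$, then $I$ is orthogonal to $B'\setminus J$ and $J$ is orthogonal to $B\setminus I$. Hence $I$ and $J$ span the same subspace. The components with $|I|=1$ are therefore exactly the rays shared by $B$ and $B'$. In dimension three there is at most one other component.

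Now $\chi(B)$ and $\chi(B')$ are either the same shared ray or both unshared, so they lie in the same component. Take a shortest path $\chi(B)=y_0,y_1,\dots,y_{2q+1}=\chi(B')$ and put
$$z_{(B,B')}=(y_0,y_1)-(y_2,y_1)+(y_2,y_3)-\dots+(y_{2q},y_{2q+1}).$$
Its marginals are $\chi(B)$ and $\chi(B')$, so the family $z$ is compatible. On the context of $s$ the path is the single edge $s$. Proposition 3.1 applies. ∎

## 5 Kochen–Specker sets of large girth

A fixed model is always caught by the level-$k$ test for large enough $k$. To defeat the refinements we need a growing family.

**Theorem 5.1.** *For every $d\ge3$ there is $\kappa>0$ such that, for arbitrarily large $m$, there is a closed Kochen–Specker set $K$ in $\mathbb R^d$ with $m$ bases and the following properties.*

1. *Its girth is at least $\kappa\log m$.*
2. *Its Bell model and its single-system model are strongly contextual, and both pass the level-$\lfloor\kappa m\rfloor$ test.*
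3. *For every $j\ge0$, the $j$-th joint model of its Bell model detects no local section. In particular, every joint model has a section with vanishing obstruction.*

For $d=3$ the Bell model uses two qutrits and three outcomes. A bipartite quantum model cannot be strongly contextual if one party holds a qubit [8], or if all measurements have two outcomes [14]. The level is optimal up to a constant factor, since a model that passes the test with $k=|X|$ has a global section.

We construct $K$ by encoding a sparse unsatisfiable formula. A clause will be enforced by a basis whose $i$-th ray is orthogonal to the $i$-th of $d$ given rays. This is antidistinguishability [12], whose use in contextuality is developed in [21]. Such a basis need not exist for arbitrary rays, so we must first restrict the clauses. Related uses of combinatorial objects of large girth in geometry appear in [24, 9].

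### 5.1 Admissible formulas

**Lemma 5.2.** *There are orthonormal bases $E_0,E_1,\dots,E_b$ of $\mathbb R^d$ such that:*

1. *any choice of one vector from each of $E_1,\dots,E_b$ includes an orthogonal pair;*
2. *if $u,v\in E_1\cup\dots\cup E_b$ are orthogonal and $w\in E_0$, then $u,v,w$ are linearly independent.*

*Proof.* The first statement is the Kochen–Specker theorem [20]. For general $d$, suppose it fails for every finite family of bases. By compactness we can choose pairwise non-orthogonal rays from all bases. The indicator of the chosen rays is then a non-constant $\{0,1\}$-valued frame function. This is impossible, as Gleason's theorem [18] makes it continuous. For the second statement, choose $E_0$ to avoid finitely many planes. ∎

Fix these bases and index the vectors of each by $D=\{0,\dots,d-1\}$. Each **variable** $x$ takes values in $D$ and has a **type** $\tau\in\{0,\dots,b\}$. Let $e_{x,\alpha}$ be the vector of $E_\tau$ with index $\alpha$.

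A **clause** is a tuple $c=((x_1,\alpha_1),\dots,(x_d,\alpha_d))$. An assignment $\sigma$ satisfies it if $\sigma(x_i)\neq\alpha_i$ for some $i$. The clause is **admissible** if:

- $x_1$ and $x_2$ have distinct non-zero types, and $e_{x_1,\alpha_1}\perp e_{x_2,\alpha_2}$;
- $x_2,\dots,x_{d-1}$ have the same type, and $\alpha_2=\dots=\alpha_{d-1}$;
- $x_d$ has type $0$.

The vectors $e_{x_i,\alpha_i}$ then form a tuple $(u,v,\dots,v,w)$ with $u\perp v$ and $u,v,w$ independent.

A **formula** is a finite set of admissible clauses. Its girth is the least number of clauses on a cycle of the clause–variable incidence graph, where a repeated variable in a clause counts as a cycle of length one. For a set $Q$ of clauses, $\mathrm{var}(Q)$ is its set of variables and $\partial Q$ is the set of variables that occur exactly once in $Q$.

**Lemma 5.3.** *There are constants $\varepsilon,\Delta>0$, depending only on $d$, such that for every large $N$ there is a connected unsatisfiable formula $\Phi$ with at most $(b+1)N$ variables, at most $\Delta N$ clauses, and girth greater than $\varepsilon\log N$, for which*
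$$|\partial Q|\ge|Q|/2\qquad\text{whenever } Q\subseteq\Phi,\ |Q|\le\varepsilon N.\tag{1}$$

The proof is in Appendix A.

### 5.2 From formulas to rays

Let $\Phi$ be a formula with no repeated variable in a clause. Its diagram $\Gamma_\Phi$ has the following blocks:

- for each variable $x$, a block $B_x=\{(x,\alpha):\alpha\in D\}$;
- for each clause $c$, a block $A_c=\{a_{c,1},\dots,a_{c,d}\}$ of new points;
- for each clause $c$ and position $i$, a block $L_{c,i}$ consisting of $(x_i,\alpha_i)$, $a_{c,i}$ and $d-2$ new points.

The blocks $A_c,L_{c,1},\dots,L_{c,d}$ form the **gadget** of $c$. For $Q\subseteq\Phi$, the diagram $\Gamma_Q$ consists of all the $B_x$ and the gadgets of the clauses in $Q$. We identify colourings of the blocks $B_x$ with assignments.

**Lemma 5.4.** *An assignment extends to a colouring of the gadget of $c$ if and only if it satisfies $c$. The girth of $\Gamma_Q$ is at least the girth of $Q$. In particular, $\Gamma_Q$ is a forest if $|Q|$ is smaller than the girth of $\Phi$.*

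*Proof.* If $a_{c,i}$ is true then $(x_i,\alpha_i)$ is false, so $c$ is satisfied. Conversely, suppose $\sigma(x_i)\ne\alpha_i$. Make $a_{c,i}$ the true point of $A_c$. In each $L_{c,l}$ still without a true point, make one of the last $d-2$ points true.

In the incidence graph, each $B_x$ with its points is a tree, and so is each gadget with its new points. Contracting these disjoint trees gives the incidence graph of $Q$, together with isolated vertices. A cycle of $\Gamma_Q$ therefore gives a non-empty closed trail in that graph, which contains a cycle. Each clause on the latter cycle contributes a block to the former. ∎

**Proposition 5.5.** *If $\Phi$ has girth greater than three, then $\Gamma_\Phi$ is the diagram of a closed set of rays in $\mathbb R^d$. Thus distinct points are distinct rays, and two of them are orthogonal exactly when they share a block.*

The proof is in Appendix B. The absence of unintended orthogonalities is essential, because it determines the Bell model exactly.

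From now on $\Phi$ is given by Lemma 5.3, with $N$ so large that the girth exceeds $4d$, and $K$ is given by Proposition 5.5. By Lemma 5.4, $K$ is a Kochen–Specker set of girth greater than $\varepsilon\log N$, so both its models are strongly contextual.

Put $r=\varepsilon N$. Any set of at most $r$ clauses is satisfiable: by (1) we can remove a clause having a variable of its own, satisfy the others inductively, and then set that variable. Hence $|\Phi|>r$, and the number of bases satisfies
$$\varepsilon N<m\le\big(b+1+(d+1)\Delta\big)N.\tag{2}$$
This proves part 1 of Theorem 5.1.

## 6 False positives for the refined obstructions

### 6.1 Local distributions

The next two lemmas adapt standard tools: the closure of Alekhnovich and Razborov [5], also underlying [13, 15], and the replacement of clauses by linear equations, as in [26]. We prove the exact forms that we need.

**Lemma 6.1.** *Let $W$ be a set of at most $r/4$ variables. Among the sets $Q\subseteq\Phi$ with $|Q|\le r$ and $\partial Q\subseteq W$ there is a greatest one, $\mathrm{cl}(W)$. It has at most $2|W|$ clauses, is monotone in $W$, and contains every clause whose variables all lie in $W$.*

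*Put $\overline W=W\cup\mathrm{var}(\mathrm{cl}(W))$. If $Q$ is non-empty, disjoint from $\mathrm{cl}(W)$ and of size at most $r/2$, then $\partial Q\not\subseteq\overline W$.*

*Proof.* By (1), each set in the family has size at most $2|W|\le r/2$. Since $\partial(Q\cup Q')\subseteq\partial Q\cup\partial Q'$, the family is closed under unions. The first assertions follow.

For the last, $Q\cup\mathrm{cl}(W)$ has size at most $r$ and is not in the family. So some variable $x\notin W$ occurs in it exactly once. That occurrence is not in $\mathrm{cl}(W)$, since $\partial\,\mathrm{cl}(W)\subseteq W$. Hence $x\in\partial Q\setminus\overline W$. ∎

**Lemma 6.2.** *Let $|W_0|\le r/8$, let $\sigma_0$ be an assignment satisfying $\mathrm{cl}(W_0)$, and let $p\in\{2,3\}$. There are probability distributions $\mu^p_W$ on $D^W$, for $|W|\le r/8$, such that:*

1. *$\mu^p_W$ is the marginal of $\mu^p_{W'}$ whenever $W\subseteq W'$;*
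2. *$\mu^p_W$ is uniform on a set whose size is a power of $p$;*
3. *every element of its support extends to an assignment satisfying $\mathrm{cl}(W)$;*
4. *$\mu^p_{W_0}$ is the point mass at $\sigma_0|_{W_0}$.*

*Proof.* Identify $\mathbb F_p$ with $\{0,\dots,p-1\}\subseteq D$. Let $Z$ be the set of assignments that agree with $\sigma_0$ on $\overline{W_0}$ and take values in $\mathbb F_p$ elsewhere. We regard $Z$ as an $\mathbb F_p$-vector space. To each clause $c\notin\mathrm{cl}(W_0)$ attach the equation
$$\sum_{i\,:\,x_i\notin\overline{W_0}}\big(\sigma(x_i)-\alpha_i\big)\equiv1\pmod p.$$
Every solution satisfies $c$. Let $Z_W\subseteq Z$ be the solution set of the equations of $\mathrm{cl}(W_0\cup W)\setminus\mathrm{cl}(W_0)$. Its elements satisfy all of $\mathrm{cl}(W_0\cup W)$.

Let $W\subseteq W'$. Put $W_1=W_0\cup W$ and $Q=\mathrm{cl}(W_0\cup W')\setminus\mathrm{cl}(W_1)$, so that $|Q|\le r/2$. By Lemma 6.1, every non-empty subset of $Q$ has a variable outside $\overline{W_1}$ that occurs in it exactly once. The linear forms of the equations of $Q$, restricted to the variables outside $\overline{W_1}$, are therefore linearly independent.

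Membership of $Z_W$, for an element of $Z$, depends only on its values on $\overline{W_1}$. It follows that every restriction to $\overline{W_1}$ of an element of $Z_W$ has the same positive number of extensions in $Z_{W'}$. Taking $W=\varnothing$ shows that each $Z_{W'}$ is non-empty. In general, the uniform distributions on $Z_W$ and $Z_{W'}$ have the same marginal on $W$.

Define $\mu^p_W$ to be this marginal. Property 1 has just been proved. Property 2 holds because $\mu^p_W$ is a coordinate projection of the uniform distribution on an affine space. Properties 3 and 4 hold by construction. ∎

### 6.2 The level-$k$ test

*Proof of Theorem 5.1, part 2.* We treat the two models together. A measurement is either a point of $\Gamma_\Phi$, or Alice's or Bob's copy of a block. A colouring gives a point its truth value as outcome, and gives a block its true point.

Give $B_x$ and its points the **scope** $\{x\}$. Give the blocks and new points of the gadget of $c$ the scope $\mathrm{var}(c)$. For a set $U$ of measurements, let $\mathrm{sc}(U)$ be the union of their scopes.

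Put $k=\lfloor r/(8d)\rfloor$. For $|U|\le k$ we have $|\mathrm{sc}(U)|\le r/8$, and we set $Q_U=\mathrm{cl}(\mathrm{sc}(U))$. By Lemma 6.1, all the measurements of $U$ belong to $\Gamma_{Q_U}$. Define
$$\mathcal P(U)=\{\text{outcomes on }U\text{ of colourings of }\Gamma_{Q_U}\}.$$
These sets are closed under restriction because $\mathrm{cl}$ is monotone.

*Condition 1.* For a context $C$ we have $|\mathrm{sc}(C)|\le2d$, so $|Q_C|\le4d$ and $\Gamma_{Q_C}$ is a forest. For the single-system model, Lemma 4.1 with $y=y'$ gives $\mathcal P(C)=\mathcal S(C)$.

For the Bell model, non-orthogonal rays are equal or share no block, so Lemma 4.1 gives $\mathcal S(C)\subseteq\mathcal P(C)$. Conversely, let $y,y'$ be orthogonal points of $\Gamma_{Q_C}$. By Proposition 5.5 they share a block. A block outside $\Gamma_{Q_C}$ contains at most one point of $\Gamma_{Q_C}$, so the shared block belongs to $\Gamma_{Q_C}$. No colouring can then make both points true. Hence $\mathcal P(C)\subseteq\mathcal S(C)$.

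*Condition 2.* Let $s\in\mathcal P(U_0)$ come from a colouring $\chi_0$ of $\Gamma_{Q_{U_0}}$, and let $\sigma_0$ be the underlying assignment. By Lemma 5.4, $\sigma_0$ satisfies $Q_{U_0}$.

For each clause $c$ and each assignment to $\mathrm{var}(c)$ satisfying $c$, fix an extension to a colouring of the gadget. When $c\in Q_{U_0}$ and the assignment is the restriction of $\sigma_0$, choose the extension given by $\chi_0$. These choices turn every assignment satisfying a set $Q$ into a colouring of $\Gamma_Q$. The resulting outcome of a measurement $\xi$ depends only on the values on its scope. Write it as a function $f_\xi$ on $D^{\mathrm{sc}(\xi)}$, defined arbitrarily on assignments that violate the clause concerned.

Apply Lemma 6.2 with $W_0=\mathrm{sc}(U_0)$, and let $\nu^p_U$ be the image of $\mu^p_{\mathrm{sc}(U)}$ under $(f_\xi)_{\xi\in U}$. The four properties of that lemma say, in order, that the $\nu^p_U$ are compatible, take values in $\mathbb Z[1/p]$, are supported in $\mathcal P(U)$, and give the point mass at $s$ on $U_0$. Lemma 3.3 supplies the required integer family.

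Finally, (2) gives $k\ge\kappa m$ for a suitable constant $\kappa$ and all large $N$. ∎

### 6.3 Joint models

Part 3 does not follow from part 2, because sections of $\mathcal S^{(j)}$ involve unboundedly many measurements as $j$ grows. Instead we glue the distributions $\mu^p$ by conditional independence. Property 2 of Lemma 6.2 ensures that gluing introduces no new primes into the denominators. The proof, which completes Theorem 5.1, is in Appendix C.

## 7 Arbitrary invariants

Arends, Ouaknine and Wampler [6] proved that Kochen–Specker colourability is NP-complete for abstract square-free 4-colourable graphs, which need not be realisable by rays. Proposition 5.5 gives hardness for instances that are.

**Theorem 7.1.** *Deciding whether a possibility table has a global section is NP-hard, even if the table is promised to be the Bell model of a closed set in $\mathbb R^3$.*

*Proof.* Take $d=3$. By Lemma 5.3 we can fix a minimally unsatisfiable formula $\Psi$ of girth greater than three. For each variable $x$ of $\Psi$ and each $\alpha$, the pair $(x,\alpha)$ occurs in some clause. Otherwise, setting $x=\alpha$ would satisfy all clauses containing $x$, and the remaining clauses are satisfiable by minimality.

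Replace one occurrence of $(x,\alpha)$ by $(x',\alpha)$, where $x'$ is a fresh variable of the same type. The resulting formula is satisfiable with a given value of $x'$ exactly when that value differs from $\alpha$. By attaching fresh copies of it at $x'$, we can forbid any value of any variable whose type occurs in $\Psi$. This creates no cycle of length at most three.

Fix a non-zero type $\tau$ occurring in $\Psi$. For every $\alpha$, the vector of $E_\tau$ with index $\alpha$ appears in a clause of $\Psi$. It is therefore orthogonal to a vector, with index $\alpha'$ say, of another non-zero type $\tau'$ occurring in $\Psi$. Let $x$ have type $\tau$, let $q$ have type $0$, and let $\beta\in D$. Take a fresh $x'$ of type $\tau'$ and force $x'=\alpha'$. The admissible clause $((x,\alpha),(x',\alpha'),(q,\beta))$ then forbids exactly the conjunction of $x=\alpha$ and $q=\beta$.

Now take a 3-SAT instance with three distinct variables in each disjunction. Represent each Boolean variable by a variable of type $0$ with the value $2$ forbidden. Represent each disjunction by a variable $x$ of type $\tau$, and for each $\alpha\in\{0,1,2\}$ forbid $x=\alpha$ together with the falsity of literal number $\alpha$. The resulting formula is satisfiable exactly when the instance is. Its girth exceeds three, because the binary constraints form a simple bipartite graph.

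By Proposition 5.5 its diagram is that of a closed set in $\mathbb R^3$. The Bell table can be written down in polynomial time without computing any rays: a pair of outcomes is impossible exactly when they are distinct points of a common block. By Lemma 5.4, the table has a global section exactly when the formula is satisfiable. ∎

## Conclusions

Restricting to quantum models does not make the cohomological obstruction complete. It already fails at every section of a classical example on two qutrits. In the same dimension, joint models fail at every depth, and cohomological consistency must inspect a constant fraction of all measurements at once. Unless $\mathrm P=\mathrm{NP}$, no other polynomial-time invariant of the possibility table is complete either.

The sets of Theorem 5.1 come from a probabilistic argument, and we have not optimised $\kappa$. Two questions remain: to construct such sets explicitly, and to find the least number of settings for which Theorem 4.2 has an analogue.

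## Appendix A. Proof of Lemma 5.3

We use Erdős's deletion method [16]. Take $N$ variables of each type. The **pattern** of a clause is its list of types and values. Let $T$ be the number of admissible patterns, and put $\eta=1/(Td^d)$. Fix an integer $\Delta$ with $\eta^2\Delta/2>(b+1)\ln d$.

Draw $\Delta N$ clauses independently. For each, choose an admissible pattern uniformly, and fill its $d$ slots independently with uniform variables of the prescribed types.

*Unsatisfiability.* Fix an assignment. For each type choose a most frequent value, which is taken by at least $N/d$ variables. By Lemma 5.2, some admissible pattern uses only the chosen values. A random clause is therefore violated with probability at least $\eta$.

By Hoeffding's inequality, fewer than $\eta\Delta N/2$ clauses are violated with probability at most $\exp(-\eta^2\Delta N/2)$. There are $d^{(b+1)N}$ assignments. So, with probability tending to one, every assignment violates at least $\eta\Delta N/2$ clauses.

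*Short cycles.* A cycle of length $\ell\ge1$ gives $\ell$ distinct draws, an ordered pair of distinct slots in each, and $\ell$ equalities between disjoint pairs of these slots. Given the patterns, all the equalities hold with probability at most $N^{-\ell}$. The expected number of cycles of length $\ell$ is thus at most $(\Delta d^2)^\ell$.

Put $g=\lfloor\log N/(2\log(\Delta d^2))\rfloor$. The expected number of cycles of length at most $g$ is at most $2\sqrt N$. By Markov's inequality, there are fewer than $\eta\Delta N/2$ of them with probability tending to one.

*Expansion.* Fix $q\le N/d$ of the draws and reveal their $dq$ slots in order. Call a slot a repeat if its variable has already appeared. Conditionally on the patterns and the earlier slots, this has probability at most $dq/N$.

If there are $R$ repeats, at least $dq-2R$ variables occur exactly once. A failure of (1) therefore requires $R>5q/4$, which has probability at most $2^{dq}(dq/N)^{5q/4}$. There are at most $(e\Delta N/q)^q$ sets of $q$ draws, so (1) fails with probability at most
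$$\sum_{1\le q\le\varepsilon N}\Big(e\Delta\,2^d d^{5/4}(q/N)^{1/4}\Big)^q.$$
For small enough $\varepsilon$ the bracket is at most $1/5$, and the sum is at most $1/4$.

For large $N$, some outcome has all three properties. Delete one clause from each cycle of length at most $g$. The formula remains unsatisfiable and still satisfies (1). Keep an unsatisfiable connected component and discard the other variables. Decreasing $\varepsilon$ if necessary gives the stated girth. ∎

## Appendix B. Proof of Proposition 5.5

A **realisation** of $\Gamma_Q$ assigns unit vectors to its points, not necessarily injectively, so that each block becomes an orthonormal basis. We use the same symbol for a point and its vector.

For a clause $c$, let $u_i$ be the vector of $(x_i,\alpha_i)$, and consider the map
$$G_c:O(d)\to\mathbb R^d,\qquad(a_1,\dots,a_d)\mapsto(a_1\cdot u_1,\dots,a_d\cdot u_d).$$
It vanishes at $A_c$. Call a realisation of $\Gamma_\Phi$ **regular** if every $G_c$ is a submersion at $A_c$. This is an open condition.

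*Step 1: a regular realisation exists.* Send $(x,\alpha)$ to $e_{x,\alpha}$. For each clause, $(u_1,\dots,u_d)=(u,v,\dots,v,w)$ with $u\perp v$ and $u,v,w$ independent.

Put $a_1=v$. Let $a_2$ be a unit vector in $\mathrm{span}(v,w)$ orthogonal to $v$. Let $a_d$ be a unit vector in $\mathrm{span}(u,v,w)$ orthogonal to $v$ and $w$. Complete these to an orthonormal basis. Then $a_i\perp u_i$ for all $i$, so each $L_{c,i}$ can be completed. Moreover $w\cdot a_2\ne0$ and $u\cdot a_d\ne0$.

Tangent vectors to $O(d)$ have the form $\dot a_i=\sum_l\Omega_{il}a_l$ with $\Omega$ antisymmetric. A vector $\lambda$ is therefore orthogonal to the image of the differential of $G_c$ exactly when
$$\lambda_i\,(u_i\cdot a_l)=\lambda_l\,(u_l\cdot a_i)\qquad\text{for all }i,l.$$
The pair $(i,l)=(2,d)$ gives $0=\lambda_d(w\cdot a_2)$, so $\lambda_d=0$. The pair $(1,d)$ then gives $\lambda_1(u\cdot a_d)=0$, so $\lambda_1=0$. For $2\le i\le d-1$, the pair $(i,1)$ gives $\lambda_i=\lambda_1(u\cdot a_i)=0$. Hence $G_c$ is a submersion at $A_c$.

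*Step 2: perturbations extend.* Fix a regular realisation and a set $Q\subseteq\Phi$. Any sufficiently small perturbation of the realisation of $\Gamma_Q$ extends to a small perturbation of the realisation of $\Gamma_\Phi$.

Indeed, for $c\notin Q$ the vectors $u_i$ have moved only slightly. The implicit function theorem gives a nearby basis $A_c$ on which the perturbed $G_c$ vanishes. Gram–Schmidt then adjusts the last $d-2$ vectors of each $L_{c,i}$. These adjustments are independent for different clauses, because gadgets share only points of the blocks $B_x$.

*Step 3: removing coincidences.* Let $y,y'$ be distinct points in no common block. They belong to some $\Gamma_Q$ with $|Q|\le2$, which is a forest by Lemma 5.4. If they lie in different components, a small rotation of the component of $y$ makes them neither parallel nor orthogonal.

Otherwise, the path from $y$ to $y'$ begins with $y$, a block, and a point $h\ne y'$. Thus $y\perp h$. Deleting $h$ from the incidence graph separates $y$ from $y'$. Apply a rotation fixing the vector $h$ to every point in the resulting component of $y$, and leave all other points fixed. Each block remains orthonormal.

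Small rotations of this kind move $y$ over a neighbourhood in the unit sphere of $h^\perp$, which has dimension $d-2\ge1$. So we can make $y$ non-parallel to $y'$. If $y'$ is not parallel to $h$, we can also make $y\cdot y'\ne0$. Step 2 extends these perturbations to $\Gamma_\Phi$.

First treat the finitely many pairs in turn to make all distinct points non-parallel. Then treat them again to remove all unintended orthogonalities. The conditions obtained, including regularity, are open, so sufficiently small later perturbations preserve them.

*Step 4: the set is closed.* Two of the resulting rays are orthogonal exactly when they share a block. Let $y,y'$ be distinct points of a block $B$. A point outside $B$ orthogonal to both would create a cycle through two or three blocks, which Lemma 5.4 excludes. Every pairwise orthogonal set therefore lies in a block, and the bases contained in the set are exactly the blocks. ∎

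## Appendix C. Proof of Theorem 5.1, part 3

Let $\mathcal S$ be the Bell model. Its contexts are the edges of a complete bipartite graph. Passing to the joint model replaces a graph by its line graph, so the cover of every $\mathcal S^{(j)}$ is the edge set of a connected simple graph.

Call a distribution **$p$-uniform** if it is uniform on a set whose size is a power of $p$. A **$p$-lift** of a model $\mathcal T$ on a graph consists of:

- for each vertex $\xi$, a finite set $H_\xi$, a $p$-uniform distribution $\theta_\xi$ on it, and a map $f_\xi$ from $H_\xi$ to the outcomes of $\xi$;
- for each edge $C=\{\xi,\xi'\}$, a $p$-uniform distribution $\theta_C$ on $H_\xi\times H_{\xi'}$, with marginals $\theta_\xi$ and $\theta_{\xi'}$, whose support is mapped into $\mathcal T(C)$ by $f_\xi\times f_{\xi'}$.

The images of the $\theta_C$ form a compatible family of distributions on the sets $\mathcal T(C)$, with values in $\mathbb Z[1/p]$.

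*A $p$-lift of $\mathcal T$ induces a $p$-lift of $\mathcal T^{(1)}$.* For the new vertex $C=\{\xi,\xi'\}$, take $H_C=\operatorname{supp}\theta_C$, the distribution $\theta_C$, and the map $f_C=f_\xi\times f_{\xi'}$. Distinct intersecting edges $C,C'$ share exactly one vertex $\xi$. For $h\in H_C$ and $h'\in H_{C'}$, put
$$\theta_{\{C,C'\}}(h,h')=\begin{cases}\theta_C(h)\,\theta_{C'}(h')/\theta_\xi(h_\xi)&\text{if }h_\xi=h'_\xi,\\0&\text{otherwise.}\end{cases}$$
Summing over $h'$ gives $\theta_C(h)$, and summing over $h$ gives $\theta_{C'}(h')$. All non-zero values equal the same power of $p$, so this distribution is $p$-uniform. Its support maps to pairs of sections that agree at $\xi$, as required. If $\theta_C$ and $\theta_{C'}$ are point masses, then so is $\theta_{\{C,C'\}}$.

*The initial lifts.* Let $s$ be a local section of $\mathcal S$. Its context lies on a 4-cycle of the complete bipartite graph. Let $U_0$ be the four vertices of that cycle. Since the restriction maps of $\mathcal P$ are surjective, $s$ extends to an element of $\mathcal P(U_0)$.

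Apply the construction of Section 6.2 to this element. It gives maps $f_\xi$ independent of $p$, and distributions $\mu^p$. Put $H_\xi=D^{\mathrm{sc}(\xi)}$ and $\theta_\xi=\mu^p_{\mathrm{sc}(\xi)}$. For an edge $C=\{\xi,\xi'\}$, let $\theta_C$ be the image of $\mu^p_{\mathrm{sc}(C)}$ under the injective map that restricts an assignment to the two scopes.

By Lemma 6.2 and the equality $\mathcal P(C)=\mathcal S(C)$, this is a $p$-lift of $\mathcal S$. On the four edges of the cycle its distributions are point masses. Their images are sections independent of $p$, one of which is $s$.

*Iteration.* The four pairs of consecutive edges of a 4-cycle are the edges of a 4-cycle in the line graph. On these, the induced lift again consists of point masses, whose images are the pairs of consecutive sections from the previous stage.

By induction, every $\mathcal S^{(j)}$ has a context and a section $t$ over it, with $s\in\mathrm{flatten}(t)$, such that the images of both the 2-lift and the 3-lift are the point mass at $t$ on that context. Lemma 3.3 and Proposition 3.1 give $\gamma(t)=0$. Hence the $j$-th joint model does not detect $s$. ∎
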